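\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}
\title{Variance of the secular coefficients of $q$-nary quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coefficients of the characteristic polynomial of a binary or ternary quantum graph. We prove that the diagonal approximation gives their variance with a power-saving error, uniformly over all coefficients. This confirms predictions of Tanner and of Band, Harrison and Sepanski for these graphs. For higher degree the same result holds after averaging over the vertex scattering matrices.
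\end{abstract}

\section{Introduction}

The spectrum of a quantum graph is encoded in the characteristic polynomial of a finite unitary matrix. The coefficients of this polynomial, called secular coefficients, are finite sums over collections of periodic orbits, or pseudo orbits \cite{KS99,BHJ12}. Graphs therefore allow the approximations of periodic orbit theory to be tested exactly.

This article concerns the simplest of these, the diagonal approximation, in which each pseudo orbit is paired only with itself. It is usually trusted for orbits too short to intersect themselves often. Tanner \cite{T02} found numerically that on binary graphs it gives the variance of the secular coefficients even when the orbits fill half of the graph, and that the limiting variance differs from the random matrix value. Our aim is to prove this, with a rate of convergence, and to extend it beyond the binary case.

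Section \ref{sec:two} defines the graphs and expresses the variance through a random permutation of the bonds. Section \ref{sec:result} discusses earlier work and states the theorem. The estimates on the permutation are in section \ref{sec:tools}, and section \ref{sec:proof} applies them to prove the theorem.

\section{Two descriptions of the variance}\label{sec:two}

Fix coprime integers $q\geq2$ and $p\geq1$, and put $V=pq^r$ and $N=qV$. The \emph{$q$-nary graph} has vertex set $\Z/V$ and $N$ directed bonds $x\in\Z/N$. The bond $x$ has origin $\lfloor x/q\rfloor$ and terminus $x\bmod V$. For $p=1$ this is the de Bruijn graph, and for $q=2$ these are Tanner's binary graphs. Throughout, $r$ is large. Implied constants may depend on $p$, $q$ and the fixed parameter $\epsilon$ introduced below.

\subsection{The scattering description}

At each vertex $v$ a unitary $q\times q$ matrix $\sigma^{(v)}$ maps incoming to outgoing amplitudes. Together they form an $N\times N$ unitary matrix $S$. We allow the $\sigma^{(v)}$ to be fixed, or random and independent. We call them \emph{uniform} if all their square minors satisfy
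\begin{equation}\label{eq:uniform}
 \E\,\bigl|\det\sigma^{(v)}_{A,B}\bigr|^2=\binom qj^{-1},\qquad |A|=|B|=j .
\end{equation}
This holds in each of the following cases:
\begin{enumerate}
\item $q=2$ or $3$, and each $\sigma^{(v)}$ is a fixed matrix with entries of modulus $q^{-1/2}$, such as the discrete Fourier matrix (complementary minors of a unitary matrix have equal modulus);
\item $q$ is arbitrary, and each $\sigma^{(v)}$ is Haar distributed, or is a fixed unitary matrix with its rows in uniformly random order (by symmetry and the Cauchy--Binet formula).
\end{enumerate}

Let $\mathbf L$ be the diagonal matrix of bond lengths, assumed linearly independent over $\mathbb Q$. Define
\[
 \det\bigl(1+z\,\rme^{\rmi k\mathbf L}S\bigr)=\sum_{n=0}^Na_n(k)z^n,\qquad
 Z_n=\E\lim_{K\to\infty}\frac1K\int_0^K|a_n(k)|^2\,\rmd k .
\]
By equidistribution of the linear flow on the torus, the average over $k$ is an average over independent uniform bond phases, as in \cite{BG00,BW10}. Expanding $a_n$ in principal minors gives
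\begin{equation}\label{eq:minors}
 Z_n=\sum_{|I|=n}\E\,|\det S_{I,I}|^2 .
\end{equation}

\subsection{The permutation description}

Independently at each vertex, choose a uniformly random bijection from the incoming to the outgoing bonds. This defines a permutation $\pi$ of the bonds. Let $\nu$ be its number of cycles, and $F_n$ the number of sets $I$ of $n$ bonds with $\pi I=I$.

The matrix $S_{I,I}$ splits into one block for each vertex. Its determinant vanishes unless at every $v$ the set $I$ has equally many, say $k_v$, incoming and outgoing bonds. In that case \eqref{eq:uniform} gives $\E|\det S_{I,I}|^2=\prod_v\binom q{k_v}^{-1}$. In both cases the value is $\Prob(\pi I=I)$, so
\begin{equation}\label{eq:perm}
 Z_n=\E F_n,\qquad Z_n=Z_{N-n}.
\end{equation}
For $q=2$ this restates the exact formula of Harrison and Hudgins \cite{HH1}. We write $Z^*=\max_nZ_n$, and note that $Z^*\geq Z_0=1$.

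\subsection{An exact recursion}

An \emph{arc} is a non-empty sequence $x,\pi x,\dots,\pi^{\ell-1}x$ of distinct bonds; it may be a whole cycle. A \emph{worm} is a disjoint union of cycles and of one arc that is not a whole cycle. (The term, and the device of opening one loop, come from \cite{PS01}.) Let $H_n$ be the number of worms with $n$ bonds.

A \emph{marked set} is a pair $(W,h)$ with $h\in W$ and $\pi(W\setminus\{h\})\subseteq W$. Either $W$ is invariant and $h$ is any of its bonds, or $W$ is a worm and $h$ ends its arc. The expected number of marked sets of size $n$ is therefore
\begin{equation}\label{eq:T}
 T_n=nZ_n+\E H_n .
\end{equation}
Deleting $h$ from a marked set of size $n+1$ leaves either an invariant set, which arises in $N-n$ ways, or a worm, which arises in one way. Hence $T_{n+1}=(N-n)Z_n+\E H_n$, and so
\[
 T_n=\sum_{j=0}^{n-1}(N-2j)Z_j .
\]
For $1\leq n\leq N/2$ it follows that $Y_n=T_n/(n(N-n+1))$ is a weighted average of $Z_0,\dots,Z_{n-1}$, and that
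\begin{equation}\label{eq:recursion}
 |Y_{n+1}-Y_n|=\frac{(N-2n)\,|Z_n-Y_n|}{(n+1)(N-n)}\leq\frac{|Z_n-Y_n|}{n}.
\end{equation}
Most of our work goes into showing that $Z_n$ is close to $Y_n$.

\section{Main result}\label{sec:result}

For a Haar unitary matrix every secular coefficient has mean square one \cite{HKSSZ}. On graphs the variance was first studied by Kottos and Smilansky \cite{KS99}. A \emph{pseudo orbit} is a set of distinct primitive periodic orbits, and the diagonal approximation to $Z_n$ is
\[
 d_n=q^{-n}\,\#\{\text{pseudo orbits of total length }n\},
\]
where length means the number of steps. Tanner \cite{T02} used a diagonal approximation and numerical evidence to predict that on binary graphs $Z_n$ tends to a constant depending on $p$. Band, Harrison and Sepanski \cite{BHS19} computed $d_n=(q-1)/q$ for $p=1$ and $n\geq2$.

The closest work is that of Harrison and Hudgins \cite{HH1,HH2}. For $q=2$ they found an exact pseudo orbit formula for $Z_n$ and computed $d_n$ for all $p$. They state the limit of $Z_n$ at fixed $n/N$ as \cite[Corollary 1]{HH1}. As explained in \cite{HH2}, the passage to the limit takes the proportion of contributing pseudo orbits, among those with $j$ self-intersections, to be approximately $2^{-j}$. This is supported there by a mixing heuristic, without an error estimate. We do not use that approximation, and our estimate is uniform in $n$.

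Let $\mathcal O$ be the set of orbits of multiplication by $q$ on the non-zero residues modulo $p$, and put
\[
 \kappa=\frac{q-1}{q}\prod_{O\in\mathcal O}\bigl(1+q^{-|O|}\bigr).
\]

\begin{theorem}\label{thm:main}
Let the vertex matrices be uniform and the bond lengths linearly independent over $\mathbb Q$. There are $C,c>0$, depending only on $p$ and $q$, such that
\[
 |Z_n-d_n|\leq CN^{-c}\qquad\text{for all }0\leq n\leq N/2 .
\]
In particular $|Z_n-\kappa|\leq CN^{-c}$ whenever $p<n<N-p$.
\end{theorem}

\begin{remark}
With Fourier matrices at the vertices, the limit is $1/2$ for binary de Bruijn graphs, $5/8$ for the binary family with $p=3$, and $2/3$ for ternary de Bruijn graphs. These statements concern individual quantum graphs, averaged only over $k$. For $q\geq4$ we obtain the value $(q-1)/q$ of \cite{BHS19} after averaging over the order of the rows of the Fourier matrices. We do not treat a fixed order when $q\geq4$.
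\end{remark}

\begin{remark}
For $q=2$ and $p=1$ the permutation $\pi$ is a random feedback shift register. Arratia, Canfield and Hales \cite{ACH} proved that its rescaled long cycles have a Poisson--Dirichlet limit. We borrow their idea of reconnecting two arcs where they cross. Their theorem does not control $\E F_n$, which depends on exact cycle lengths and on a variable that can be exponentially large in $\nu$.
\end{remark}

\section{Main tools}\label{sec:tools}

\subsection{Digits and the random walk}

The \emph{digits} of a bond $x$ are the base $q$ digits of $x\bmod q^{r+1}$, numbered $0,\dots,r$ from the least significant. A forward step $x\mapsto qx+b$ shifts the digits up and chooses a new digit $0$. A backward step shifts them down and chooses a new digit $r$. In either direction the $q$ possible steps give the $q$ possible new digits.

Two distinct bonds with the same terminus are \emph{partners}, written $x\sim y$. Partners agree in digits $0,\dots,r-1$ and differ in digit $r$. For a set $I$ of bonds let
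\[
 D(I)=|I|-\#\{\text{termini of bonds of }I\}.
\]
The number of bonds of $I$ with a partner in $I$ lies between $D(I)$ and $2D(I)$.

Let $M$ be the doubly stochastic matrix of the simple forward random walk on bonds. After $j$ steps from $x$ the walk is at $q^jx+U$, with $U$ uniform in $\{0,\dots,q^j-1\}$. Thus $M^j(x,y)=1/N+O(q^{-j})$. We put $J=2r$, so that
\begin{equation}\label{eq:mix}
 M^j(x,y)=1/N+O(N^{-2})\qquad(j\geq J).
\end{equation}

We shall often \emph{reveal} arcs with prescribed first bonds and lengths. This means listing their bonds in order, one arc after another, and stopping if a bond is repeated. A step is \emph{free} if no earlier step passed through the same vertex. This is so if the bond from which it starts has no earlier partner in the list. Given the past, a free step is a step of the random walk.

Suppose that at certain steps the new digit is predicted as a function of the past. Successive conditioning gives
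\begin{equation}\label{eq:guess}
 \Prob(\text{all predictions are right and at least $b$ of these steps are free})\leq q^{-b}.
\end{equation}

\begin{lemma}\label{lem:entropy}
If $I$ is covered by $m$ paths of total length $n$, then
\[
 D(I)\leq\frac{\Lambda\log_2\Lambda}{2r},\qquad\Lambda=n+mr .
\]
If $I$ is covered by one closed path of length $n$, one may take $\Lambda=n$.
\end{lemma}

\begin{proof}
A path of length $\ell$ gives a word of length $\ell+r$, whose subwords of length $r+1$ are the digit strings of its bonds. Join these words into a cyclic word of length $\Lambda$. For a closed path use its own cyclic word. Read $\xi_0\dots\xi_r$ from a uniformly random position. By stationarity, the Shannon entropy $\mathrm H$ satisfies
\[
 \log_2\Lambda\geq\mathrm H(\xi_0,\dots,\xi_r)\geq r\,\mathrm H(\xi_0\mid\xi_1,\dots,\xi_r).
\]
Assign to each bond of $I$ one position at which it occurs, and let $k_v$ bonds of $I$ end at $v$. Given that the position belongs to one of these $k_v$ bonds, the string $\xi_1\dots\xi_r$ is fixed and $\xi_0$ is uniform on $k_v$ values. Since conditioning reduces entropy, the last entropy is at least $\sum_vk_v\log_2k_v/\Lambda\geq2D(I)/\Lambda$.
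\end{proof}

\subsection{Self-intersections and the number of cycles}

Where an arc meets itself often, many steps are not free and \eqref{eq:guess} is weak. We get round this by revealing only a random part of it.

\begin{lemma}\label{lem:LD}
Fix $\epsilon>0$. Let $f,n\geq1$ and $\Delta\geq N^\epsilon(f+n^2/N)$. The probability that some union $I$ of at most $f$ disjoint arcs has $|I|\leq n$ and $D(I)\geq\Delta$ is at most $\exp(-\Delta/r^2)$.
\end{lemma}

\begin{proof}
Suppose that $I$ exists, and list its bonds $x_1,x_2,\dots$ arc by arc. Cut each arc into \emph{windows} of $r$ bonds, the last possibly shorter. A window is \emph{active} if one of its bonds has a partner in $I$. The number $u$ of active windows is at least $\Delta/r$. Put $w=\lfloor\sqrt r\rfloor$, and group consecutive windows of each arc into \emph{blocks} with at most $w$ active windows each. This needs at most $u/w+f\leq2u/w$ blocks.

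Assume first that at least $u/2$ windows contain a bond with an earlier partner. Discard the first two and last two windows of each block, and keep the better of the two parity classes of windows. We obtain at least $u/8$ times $t$, each with a time $s(t)<t$ such that $x_t\sim x_{s(t)}$. The stretches $x_{t-r},\dots,x_{t-1}$ are disjoint, and each lies in the same block as its $x_t$.

Select blocks independently with probability $\rho=r^{-1/10}$. Say that $t$ \emph{survives} if the blocks of $t$ and $s(t)$ are selected, and at most $K=3qr^{9/10}$ bonds of its stretch have a partner in a selected block. Condition on the selection of the blocks of $t$ and $s(t)$. Partners in these blocks lie in at most $2w$ windows, so by Lemma \ref{lem:entropy} they account for $O(w\log r)$ bonds of the stretch. The other blocks account for at most $q\rho r$ bonds on average. By Markov's inequality, $t$ survives with probability at least $\rho^2/2$.

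If $g$ times survive and $h$ blocks are selected, then the mean of $g-r^{1/4}h$ is at least
\[
 \rho^2u/16-2r^{1/4}\rho u/w\geq\rho^2u/32\geq\Delta/r^2 .
\]
So some selection has $g\geq\Delta/r^2$ and $h\leq gr^{-1/4}$.

We now bound the probability that $\pi$ contains such a family of $h$ arcs. For given $g$, there are $N^{o(g)}$ choices of $h$, the first bonds and the lengths. There are at most $\binom ngn^g$ choices of the positions of the pairs $(t,s(t))$ in the family. Reveal the arcs. The relation $x_t\sim x_s$ requires digit $0$ of $x_{t-j}$ to equal digit $j$ of $x_s$, for $0\leq j<r$. The latter is digit $0$ of $x_{s-j}$ or a digit of a prescribed first bond, so it is known before $x_{t-j}$ is revealed. At least $g(r-K)$ of these steps are free. By \eqref{eq:guess} the probability is at most
\[
 N^{o(g)}\Bigl(\frac{\rme n^2}{g}\Bigr)^gq^{-g(r-K)}
 \leq\bigl(\rme r^2N^{-\epsilon+o(1)}\bigr)^g\leq N^{-\epsilon g/2}.
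\]

In the remaining case, at least $u/2$ windows contain a bond with a later partner. We then reveal everything in reverse order, using $\pi^{-1}$, and take the stretch of $t$ to be $x_{t+1},\dots,x_{t+r}$. A backward step is free if the bond it produces has no partner in the family. Digit $r$ of $x_{t+r-j}$ must equal digit $j$ of $x_s$, which is again known beforehand. The same bound follows. Summing over $g\geq\Delta/r^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cycles}
Fix $0<\epsilon<1$. Then $\Prob(\nu\geq k)\leq4^{-k}$ for all $k\geq N^\epsilon$.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/10$. Call a cycle \emph{thin} if at most a fraction $\delta/4$ of its bonds have a partner on the same cycle, and \emph{thick} otherwise.

Suppose there are at least $k/2$ thin cycles. Select each with probability $\delta/(8q)$. Markov's inequality shows that there is a family of $g=\lceil\delta k/(32q)\rceil$ cycles, in each of which at most a fraction $\delta/2$ of the bonds have a partner in the family.

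For a member of length $\ell$ put $w=\min(\ell,r)$. For at least $\ell/2$ choices of its first bond, at most $\delta w$ of its last $w$ bonds have a partner in the family. The last $w$ steps, including the closing one, must reproduce digits of the first bond. At most $pq^{w+1}$ bonds lie on closed paths of length $\ell$, since their digits have period $\ell$. By \eqref{eq:guess}, the expected number of ordered families of this kind is at most
\[
 \Bigl(\sum_{\ell=1}^N\frac2\ell\,pq^{w+1}q^{-(1-\delta)w}\Bigr)^g\leq N^{2\delta g}.
\]
One exists with probability at most $N^{2\delta g}/g!\leq N^{-\epsilon g/2}=o(4^{-k})$.

Suppose instead there are at least $k/2$ thick cycles. By Lemma \ref{lem:entropy} each has length at least $2^{\delta r/4}\geq N^\beta$, for a fixed $\beta\in(0,\epsilon)$. Hence $k\leq2N^{1-\beta}$. At least $k/4$ of them have length at most $4N/k$. Collect these one at a time until their total length $n$ reaches $kN^{\beta/2}$. Then $n\leq8N^{1-\beta/2}$, and their union $I$ consists of at most $nN^{-\beta}$ arcs and has $D(I)\geq\delta n/8$. Apply Lemma \ref{lem:LD} with $\beta/4$ in place of $\epsilon$, and sum over $n$. The probability is at most $N\exp(-\delta kN^{\beta/2}/(8r^2))=o(4^{-k})$.
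\end{proof}

\subsection{The main proposition}

Write $e(\alpha)=\rme^{2\pi\rmi\alpha}$ and $\mu=(q-1)/N$. Part (c) below says that the crossings of any two arcs are evenly spread.

\begin{proposition}\label{prop:main}
Fix $0<\epsilon<10^{-3}$. There is an event $\cG$, with $\E[2^\nu;\cG^c]=O_A(N^{-A})$ for every $A$, on which the following hold.
\begin{enumerate}
\item[(a)] $\nu\leq N^\epsilon$.
\item[(b)] Every union $I$ of at most $N^\epsilon$ disjoint arcs has $D(I)\leq N^{2\epsilon}(1+|I|^2/N)$.
\item[(c)] For all disjoint arcs $P=(x_s)$, $Q=(y_t)$ and all real $\alpha$,
\begin{equation}\label{eq:cross}
 \Bigl|\sum_{s,t}\bigl(\mathbf 1[x_s\sim y_t]-\mu\bigr)\,e(\alpha(s-t))\Bigr|\leq N^{6/7}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cycles}, $\E[2^\nu;\nu>N^\epsilon]\leq2^{1-N^\epsilon}$. We may therefore assume (a), and discard any polynomial number of events of probability $\exp(-N^{3\epsilon/2})$. Lemma \ref{lem:LD} then gives (b). For (c) we use Azuma's inequality: a sum of $n$ real martingale differences bounded by $1$ exceeds $u$ in modulus with probability at most $2\exp(-u^2/2n)$.

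\smallskip\emph{Step 1: an arc rarely comes close to itself.}
Let $R(x,y)=\mathbf 1[x\sim y]/(q-1)$. For an arc $Q=(y_t)$ put
\[
 \theta_Q(x)=\sum_{j=1}^J\sum_{y\in Q}(M^jR)(x,y).
\]
This is at most $J$, and depends only on the terminus of $x$. We claim that, outside discarded events,
\begin{equation}\label{eq:theta}
 \sum_{y\in Q}\theta_Q(y)\leq N^{2/3+3\epsilon}\qquad\text{whenever }|Q|\leq N^{5/6}.
\end{equation}
Let $\Gamma$ be the symmetric part of $J^{-1}\sum_{j=1}^JM^jR$, which is a stochastic matrix. The left side of \eqref{eq:theta} is at most $2J\sum_tg_t$, where $g_t=\sum_{s\leq t}\Gamma(y_s,y_t)\leq1$.

For the random walk $X$ from a uniform bond $X_0$ we have
\begin{equation}\label{eq:Gamma}
 \E\,\Gamma(X_0,X_i)=O(N^{-1/2})\qquad(i\geq0).
\end{equation}
To see this we must bound, for $j\geq1$, the probabilities of $X_{i+j}\sim X_0$ and of $X'_j\sim X_i$, where $X'$ is a second walk from $X_0$ with independent steps. Given the steps, the first event prescribes $(q^{i+j}-1)X_0$ modulo $V$, which has probability at most $p/V$. For the second event there are three cases. If $\max(i,j)\geq r/2$, the steps of the longer walk give the bound. If $i\neq j$ are both less than $r/2$, the event prescribes $(q^i-q^j)X_0$ modulo $V$, which has probability at most $pq^{r/2}/V$. If $i=j<r/2$, the event is impossible.

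Now reveal $Q$ from a fixed first bond. Put $g'_t=g_t$ if $t>2J$, no bond has been repeated, and the $2J$ steps leading to $y_t$ are free. Otherwise put $g'_t=0$. Given the past at time $t-2J$, the mean of $g'_t$ is at most the mean of $\sum_{s\leq t}\Gamma(y_s,y_t)$ for a random walk continuation. By \eqref{eq:mix} the terms with $s\leq t-J$ contribute at most $2/N$ each. By \eqref{eq:mix} and \eqref{eq:Gamma} the others contribute $O(N^{-1/2})$ each. The conditional mean is thus $O(N^{-1/6})$.

Azuma's inequality in each residue class of $t$ modulo $2J$ gives $\sum_tg'_t=O(N^{2/3})$, outside discarded events. Moreover $g_t\neq g'_t$ for at most $2J(D(Q)+1)$ values of $t$. Together with (b) this proves \eqref{eq:theta}.

\smallskip\emph{Step 2: a pair of short arcs.}
The sum in \eqref{eq:cross} has derivative $O(N^2)$ in $\alpha$, so it is enough to treat multiples of $N^{-3}$. Fix such an $\alpha$, and fix the first bonds and lengths of two arcs with $|P|\leq N^{2/3}$ and $|Q|\leq N^{5/6}$. Reveal $Q$ first and then $P$. Put
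\[
 \phi(x)=\sum_t\mathbf 1[x\sim y_t]\,e(-\alpha t),\qquad
 \psi=\sum_{j=0}^{J-1}e(\alpha j)M^j\phi .
\]
The mean of $\phi$ over all bonds is $\bar\phi=\mu\sum_te(-\alpha t)$, and \eqref{eq:mix} gives $\psi-e(\alpha)M\psi=\phi-\bar\phi+O(1/N)$. Hence the sum in \eqref{eq:cross} equals
\[
 \sum_{s<|P|}e(\alpha(s+1))\bigl(\psi(x_{s+1})-M\psi(x_s)\bigr)+O(J).
\]
The term with index $s$ is $O(\theta_Q(x_s))$, and in particular $O(J)$.

The terms for which $x_s$ has no earlier partner in the list are martingale differences. Outside discarded events their sum is $O(JN^{1/3+\epsilon})$. Those for which $x_s$ has an earlier partner in $P$ contribute $O(JD(P))=O(JN^{1/3+2\epsilon})$. So the whole sum is
\begin{equation}\label{eq:piece}
 O\Bigl(N^{1/3+3\epsilon}+\sum_{y\in Q}\theta_Q(y)\,\#\{x\in P:x\sim y\}\Bigr).
\end{equation}

\smallskip\emph{Step 3: general arcs.}
Cut $P$ into $O(N^{1/3})$ pieces and $Q$ into $O(N^{1/6})$ pieces of the lengths used in Step 2. Fix a piece of $Q$ and sum \eqref{eq:piece} over the pieces of $P$. Each bond has only $q-1$ partners altogether, so \eqref{eq:theta} bounds the result by $O(N^{2/3+3\epsilon})$. The total is $O(N^{5/6+3\epsilon})$, which proves (c).
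\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We treat three ranges of $n$. In the first we compute $Z_n$ directly. In the other two we compare $Z_n$ with $Y_n$.

\subsection{Short pseudo orbits}

\begin{lemma}\label{lem:short}
We have $d_n=\kappa$ for $n>p$. There is a constant $a\in(0,10^{-2})$ such that $Z_n=d_n+O(N^{-1/20})$ for $n\leq2N^a$.
\end{lemma}

\begin{proof}
The count of pseudo orbits is known for $p=1$ \cite{BHS19} and for $q=2$ \cite{HH1}. In general, closed paths of length $\ell$ correspond to solutions of $(q^\ell-1)v+U\equiv0\pmod V$ with $0\leq U<q^\ell$. There are $q^\ell-1+\gcd(q^\ell-1,p)$ of them. Therefore $\det(1-zM)=(1-z)\prod_{O}(1-(z/q)^{|O|})$. The Euler product over primitive orbits gives
\[
 \sum_nd_nz^n=\frac{\det(1-z^2M/q)}{\det(1-zM)}
 =\frac{1-z^2/q}{1-z}\prod_{O\in\mathcal O}\bigl(1+(z/q)^{|O|}\bigr).
\]
This is a polynomial of degree $p+1$ divided by $1-z$, which proves the first claim.

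Let $\gamma$ be a pseudo orbit of length $n$, and let $D(\gamma)$ refer to its set of bonds. If $\gamma$ repeats no vertex, it consists of cycles of $\pi$ with probability $q^{-n}$. In any case the probability is at most $q^{D(\gamma)-n}$. Thus
\begin{equation}\label{eq:short}
 |Z_n-d_n|\leq q^{-n}\sum_{\gamma\text{ repeats a vertex}}q^{D(\gamma)} .
\end{equation}
Order the orbits of $\gamma$ and choose a first bond in each. If the lengths are $\ell_1,\dots,\ell_s$, this can be done in $s!\prod\ell_i$ ways. The result is determined by the lengths, the $n$ new digits, and at most $p$ further choices for each orbit.

Put $w=\lfloor r/4\rfloor$, and call an orbit \emph{small} if its length is less than $w$. Cut the other orbits into windows with lengths in $[w,2w)$. A window is \emph{active} if the terminus of one of its bonds is visited at another position of $\gamma$. Let $u$ be the number of active windows.

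By the theorem of Fine and Wilf \cite{FW65}, sequences with periods $\ell$ and $\ell'$ that agree in $\ell+\ell'$ consecutive places are equal. A path is determined by its initial vertex and its new digits. Hence the small orbits together visit no vertex twice, and $u\geq1$ in \eqref{eq:short}. The digit strings of any two termini in one window overlap in at least $2w$ places. So the small orbits meeting a window all have the same digit sequence, and there are at most $p$ of them.

The bonds of $\gamma$ with partners in $\gamma$ are therefore covered by $(p+1)u$ paths of length at most $r$. Lemma \ref{lem:entropy} gives $q^{D(\gamma)}\leq(nr)^{C_1u}$, with $C_1=C_1(p,q)$.

In each active window choose one position and another position with the same terminus. There are at most $n^{2u}$ such choices. Each coincidence equates $w$ consecutive digits with digits at other positions. A position lies in at most two of these $u$ stretches, so at least $uw/2$ positions are each equated with some other position. At most a fraction $q^{-uw/4}$ of all words satisfy the equations. Hence \eqref{eq:short} is at most
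\[
 \sum_{s}\frac1{s!}\Bigl(\sum_{\ell\leq n}\frac p\ell\Bigr)^s
 \sum_{u\geq1}\bigl(n^2(nr)^{C_1}q^{-w/4}\bigr)^u .
\]
The sum over $s$ is at most $(\rme n)^p$, and $q^{-w/4}=O(N^{-1/16})$. The second claim follows if $a$ is small enough.
\end{proof}

From now on we use Proposition \ref{prop:main} with $\epsilon=a/10$. Every random count below is at most $N^{O(1)}2^\nu$. The complement of $\cG$ thus contributes $O(N^{-10})$ to each expectation, which is absorbed in the error terms.

\subsection{Pseudo orbits of intermediate length}

In this range most of the graph is unoccupied, and a worm can be closed by a short path.

\begin{lemma}\label{lem:middle}
If $N^a\leq n\leq N^{0.99}$, then $Z_n-Y_n=O(N^{-a/2}Z^*)$.
\end{lemma}

\begin{proof}
Put $\eta=JN^{2\epsilon}(1/n+n/N)=O(N^{-a/2})$ and $m=n-3J+1$. A marked set $(W,h)$ of size $m$ consists of an invariant set $I_0$ and an arc from some bond $y$ to $h$. A \emph{route} is a path $h=z_0,z_1,\dots,z_{3J}=y$ in the graph. It is \emph{clean} if the termini of $z_0,\dots,z_{3J-1}$ are distinct and none is the terminus of a bond of $W\setminus\{h\}$. Let $B$ be the number of marked sets of size $m$ for which $\pi$ follows a clean route. We evaluate $\E B$ in two ways.

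Adding the route to $W$ gives an invariant set $I$ of size $n$ with a distinguished bond $y$. This map is injective. A pair $(I,y)$ is in its image unless the cycle of $y$ is shorter than $3J$, or one of the $3J$ bonds preceding $y$ has a partner in $I$. On $\cG$ this excludes at most $3J(\nu+2D(I))=O(n\eta)$ bonds of each $I$. Hence
\begin{equation}\label{eq:B1}
 \E B=nZ_n+O(n\eta Z^*).
\end{equation}

On the other hand, we may sum over $W$, $h$ and the possible values of $\pi$ on $W\setminus\{h\}$. The probabilities of these data add up to $T_m$. Given the data, $\pi$ follows each clean route with probability $q^{-3J}$. Give every route this weight. By \eqref{eq:mix} the total weight of the routes is $1/N+O(N^{-2})$, and we must bound the weight of the unclean ones.

Divide the steps of a route into three consecutive groups of $J$. An unclean route has a forbidden coincidence of termini involving at most two groups. Omitting the third leaves $i$ forward steps from $h$ and $2J-i$ backward steps from $y$, where $i\in\{0,J,2J\}$. Each such pair of paths has at most $2q^J/N$ completions to a route. Of the $q^{2J}$ pairs, each one without a coincidence is followed by $\pi$ with conditional probability $q^{-2J}$. So the fraction of pairs with a coincidence equals the conditional probability that the pair followed by $\pi$ has one.

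Call $(W,h)$ \emph{bad} if the $4J$ bonds $\pi^ih$ $(0\leq i<2J)$ and $\pi^{-i}y$ $(1\leq i\leq2J)$ fail to have distinct termini avoiding those of $W\setminus\{h\}$. Since $T_m\leq NnZ^*$, we have shown that
\begin{equation}\label{eq:B2}
 \E B=\frac{T_m}N+O\Bigl(\frac{nZ^*+\E\,\#\{\text{bad marked sets}\}}N\Bigr).
\end{equation}

Work on $\cG$, and fix $I_0$. Then $h$ determines the marked set. At most $2nN^\epsilon$ choices of $h$ lie on cycles of length at most $2n$. For any other bad choice, one of the $4J$ bonds above has a partner in $I_0$, or a partner within distance $2n$ on its own cycle. At most $qn$ bonds have the first property. For the second, cover the cycles by $O(N/n)$ arcs of length at most $4n$, so that any two bonds within distance $2n$ lie in a common arc. Part (b) of Proposition \ref{prop:main}, applied to each arc, shows that $O(N^{2\epsilon}(N/n+n))$ bonds have the second property.

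There are thus $O(N\eta)$ bad marked sets for each $I_0$. The expected number of sets $I_0$ is at most $nZ^*$, so the error in \eqref{eq:B2} is $O(n\eta Z^*)$. Finally $|T_n-T_m|\leq3JNZ^*$, which gives $T_m/N=nY_n+O(n\eta Z^*)$. Comparing \eqref{eq:B1} and \eqref{eq:B2} proves the lemma.
\end{proof}

\subsection{Long pseudo orbits}

Here we pass between worms and invariant sets by reconnecting two arcs at $25$ of their crossings. The crossings are chosen so that the changes in length cancel exactly.

\begin{lemma}\label{lem:long}
If $N^{0.99}\leq n\leq N/2$, then $Z_n-Y_n=O(N^{-1/100}Z^*)$.
\end{lemma}

\begin{proof}
Put $m=25$, $\lambda=\lceil N^{0.95}\rceil$ and $L=\lambda\lceil N^{0.02}\rceil$. Let $\cA$ be the set of integer tuples with $1\leq s_1<\dots<s_m\leq L$, $1\leq t_1<\dots<t_m\leq L$ and
\begin{equation}\label{eq:balance}
 \sum_{i=1}^m(-1)^i(s_i-t_i)=0 .
\end{equation}
Then $|\cA|\asymp L^{2m-1}$. For the lower bound, choose $s_i$ and $t_i$ within $L/(10m)^2$ of $iL/(m+1)$, except for $t_m$, and solve for $t_m$. Put $C_0=\mu^m|\cA|$.

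For distinct bonds $x,y$, let $P=(x_s)$ be the longest arc from $x_1=x$ that avoids $y$ and has length at most $L$. Define $Q=(y_t)$ from $y_1=y$ in the same way, avoiding $x$. These arcs are disjoint. Let $C(x,y)=C(y,x)$ be the number of tuples in $\cA$ with $s_m\leq|P|$, $t_m\leq|Q|$ and $x_{s_i}\sim y_{t_i}$ for all $i$.

\smallskip\emph{Step 1: an exact identity.}
Given such a tuple, form $\pi'$ by exchanging the values of $\pi$ at $x_{s_i}$ and $y_{t_i}$ for every $i$. These bonds are partners, so $\pi'$ has the same probability as $\pi$. Put $a_i=s_i-s_{i-1}$ and $b_i=t_i-t_{i-1}$, with $s_0=t_0=0$. Condition \eqref{eq:balance} says that $\sum_{i\text{ odd}}a_i=\sum_{i\text{ odd}}b_i$.

Under $\pi'$ the arcs from $x$ and $y$ meet at the same $m$ crossings, with $a_i$ and $b_i$ exchanged for even $i$. So \eqref{eq:balance} still holds. Since $m$ is odd, the new arc from $x$ reaches $x_{s_m}$ as its $t_m$-th bond, and then continues to $\pi y_{t_m}$. The new arc from $y$ reaches $y_{t_m}$ as its $s_m$-th bond, and then continues to $\pi x_{s_m}$. The new tuple therefore lies in $\cA$ and is counted for $\pi'$. We have an involution on pairs consisting of a permutation and a tuple.

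Let $\tau$ be the transposition of $x$ and $y$. Map the two new arcs, in order, onto $y_1,\dots,y_{t_m}$ and $x_1,\dots,x_{s_m}$ respectively, and fix all other bonds. This bijection exchanges $x$ and $y$, and conjugates $\pi'$ to $\tau\circ\pi$. Hence $F_n(\pi')=F_n(\tau\circ\pi)$, and the involution gives
\[
 \E\bigl[C(x,y)\bigl(F_n(\tau\circ\pi)-F_n(\pi)\bigr)\bigr]=0 .
\]

A set containing both or neither of $x,y$ is invariant under $\tau\circ\pi$ exactly when it is invariant under $\pi$. A set containing $x$ but not $y$ is invariant under $\tau\circ\pi$ exactly when it is a worm whose arc starts at $x$ and is followed by $y$. For such a worm $W$ write $C(W)=C(x,y)$. Summing over unordered pairs $\{x,y\}$, we obtain
\begin{equation}\label{eq:switch}
 \E\sum_{\substack{W\text{ a worm}\\|W|=n}}C(W)
 =\E\sum_{\substack{\pi I=I\\|I|=n}}\ \sum_{x\in I,\ y\notin I}C(x,y).
\end{equation}

\smallskip\emph{Step 2: the weights are almost constant.}
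We claim that on $\cG$, for all $x\neq y$,
\begin{equation}\label{eq:count}
 C(x,y)=\mu^m\,\#\{\text{tuples in $\cA$ with }s_m\leq|P|,\ t_m\leq|Q|\}+O(N^{-1/50}C_0).
\end{equation}
Divide $[1,L]$ into intervals of $\lambda$ integers, truncating at $|P|$ for the $s_i$ and at $|Q|$ for the $t_i$. This divides the tuples into boxes $\prod_iI_i\times I'_i$. Ignoring the ordering, the number of tuples of crossings in a box that satisfy \eqref{eq:balance} is
\[
 \int_0^1\prod_{i=1}^mA_i\bigl((-1)^i\alpha\bigr)\,\rmd\alpha,\qquad
 A_i(\alpha)=\sum_{s\in I_i,\ t\in I'_i}\mathbf 1[x_s\sim y_t]\,e(\alpha(s-t)).
\]
Let $B_i$ be the same sum with $\mu$ in place of the indicator. Put $X=\mu\lambda^2$ and $\eta=N^{-1/25}$. By \eqref{eq:cross}, $|A_i-B_i|\leq N^{6/7}\leq\eta X$. Also $|B_i|\leq X$, and $\int_0^1|B_i|\leq X/\lambda$ by the Cauchy--Schwarz inequality. Since $\eta^{m-1}\leq1/\lambda$, replacing every $A_i$ by $B_i$ changes the integral by
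\[
 O\bigl(X^m(\eta/\lambda+\eta^m)\bigr)=O\bigl(\eta\mu^m\lambda^{2m-1}\bigr).
\]
After the replacement, the integral is $\mu^m$ times the number of solutions of \eqref{eq:balance} in the box, which is $O(\mu^m\lambda^{2m-1})$.

Only $O((L/\lambda)^{2m-1})$ boxes contain a solution. Only $O((L/\lambda)^{2m-2})$ of these repeat an interval among the $I_i$ or among the $I'_i$. In each of the others, the ordering conditions hold everywhere or nowhere. The total error is $O((\eta+\lambda/L)C_0)$, which proves \eqref{eq:count}.

\smallskip\emph{Step 3: conclusion.}
By \eqref{eq:count}, on $\cG$ we always have $C(x,y)\leq2C_0$. If $|P|=|Q|=L$, then $C(x,y)=(1+O(N^{-1/50}))C_0$. It remains to count the terms of \eqref{eq:switch} in which one of the arcs is shorter.

On the right, $x$ or $y$ must then lie on a cycle shorter than $L$. By (a) this gives $O(LN^{1+\epsilon})$ pairs for each $I$. On the left, either the arc of the worm or the remainder of its cycle is shorter than $L$. Deleting the former, or adding the latter, gives an invariant set of size within $L$ of $n$. This set and the first bond of the arc determine the worm. The expected number of such worms is thus $O(LNZ^*)$.

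Divide \eqref{eq:switch} by $C_0$. Since $LN^\epsilon/n=O(N^{-1/100})$, we find
\[
 \E H_n=n(N-n)\bigl(Z_n+O(N^{-1/100}Z^*)\bigr).
\]
The lemma now follows from \eqref{eq:T}.
\end{proof}

\subsection{Joining the ranges}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n_0=\lceil N^a\rceil$. Lemma \ref{lem:short} covers $n\leq n_0$. It also gives $Y_{n_0}=\kappa+O(N^{-a})$, because each of the first $p+1$ terms in this average has weight $O(1/n_0)$.

For $n_0\leq n\leq N/2$, Lemmas \ref{lem:middle} and \ref{lem:long} give $Z_n-Y_n=O(N^{-a/2}Z^*)$. Summing \eqref{eq:recursion} from $n_0$, we obtain
\[
 Z_n=\kappa+O\bigl(N^{-a/2}Z^*\log N\bigr),\qquad n_0\leq n\leq N/2 .
\]
Together with Lemma \ref{lem:short} and the symmetry in \eqref{eq:perm}, this shows that $Z^*\leq O(1)+o(Z^*)$. Hence $Z^*=O(1)$, and the theorem holds with $c=a/3$.
\end{proof}

\end{document}
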